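\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}

\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi
\let\theta\vartheta
\let\epsilon\varepsilon
\let\setminus\smallsetminus

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Cinf}{\mathbb{C}_\infty}
\newcommand{\Finf}{F_\infty}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Ex}[equation]{Example}
\newenvironment{Proof}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\square$\par\medskip}

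\begin{document}

\title{Drinfeld modular forms of arbitrary rank:\\ Expansions that converge everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact domain of convergence of the $u$-expansion of every weak Drinfeld modular form of rank~$r$, and the exact rate at which the coefficients of a modular form acquire poles. We then replace the powers of $u$ by explicit functions for which the expansion converges on the whole period domain. For $r\ge3$, a weak modular form is a modular form if and only if all its new coefficients are modular forms of rank $r-1$. For $r\ge2$, the growth of these coefficients at one cusp decides holomorphy and meromorphy at all cusps.
\end{abstract}

\tableofcontents

\section*{Introduction}

The Fourier expansion of a classical modular form converges on the whole upper half plane, and the growth of its coefficients shows whether the form is holomorphic at the other cusps. In higher genus the Fourier--Jacobi coefficients are again holomorphic modular objects. The counterpart for Drinfeld modular forms is the $u$-expansion, which goes back to Goss and Gekeler in rank~$2$. In arbitrary rank~$r$, Basson, Breuer and Pink \cite[Prop.\,5.4, Thm.\,5.9]{BBP1} proved that a weak modular form $f$ of weight $k$ has an expansion
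$$f=\sum_{n\in\BZ}f_n(\omega')\,u^n$$
on \emph{some} neighbourhood of infinity in the period domain~$\Omega^r$, and that $f_n$ is a \emph{weak} modular form of rank $r-1$ and weight $k-n$. They also point out two defects \cite[Rems.\,5.5,~6.5]{BBP1}. The series need not converge on all of~$\Omega^r$, and the coefficients of a modular form are in general not modular forms.

More is known for the group $\GL_r(\BF_q[T])$. Gekeler found the radius of convergence for the discriminant in rank~$2$ in \cite{Ge99}. Recently he described the growth of the coefficients of the discriminant in any rank, and showed that the expansion of every modular form converges on the standard fundamental domain \cite[Cor.\,6.15]{Ge25b}. Explicit expansions of the basic forms are given in \cite{Ba17,Ge25a,Ge26}; their coefficients involve negative powers of the discriminant of rank $r-1$. The $A$-expansions of L\'opez \cite{Lo10} and Petrov \cite{Pe13} are an alternative in rank~$2$, but only special forms have one.

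\medskip
The first aim of this article is to give the theorem of Basson, Breuer and Pink its sharp form, for every global function field and every arithmetic group. There is an explicit function $\rho$, depending only on the group, such that
$$0\ <\ \limsup_{n\to\infty}\,|f_n(\omega')|\,\rho(\omega')^{-n}\ <\ \infty$$
for \emph{every} non-constant weak modular form $f$ and \emph{every} point~$\omega'$. Thus the expansion converges precisely where $|u|<\rho^{-1}$ (Theorem~\ref{Radius}). If $f$ is a modular form and $r\ge3$, then at each cusp the coefficient $f_n$ with $n\ge1$ has a pole of order at most $\sigma(n-1)$, for an explicit rational number $\sigma>0$. Every non-constant $f$ comes within a bounded distance of this bound infinitely often (Theorem~\ref{Poles}).

So both defects are always present. The second aim is to remove them. We construct functions $u_n$, each equal to a unit times $u^n$ plus higher terms, and integers $w(n)\ge0$ of size $O(\log(2+|n|))$, with the following properties.
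\begin{enumerate}
\item[(1)] Every weak modular form $f$ of weight $k$ has an expansion $f=\sum_{n\in\BZ}c_n(\omega')\,u_n$ which converges on \emph{all} of~$\Omega^r$, and $c_n$ is a weak modular form of weight $k+w(n)$ (Theorem~\ref{Global}).
\item[(2)] For $r\ge3$, the function $f$ is a modular form \emph{if and only if} all $c_n$ are modular forms. Then $c_n$ is zero for $n<0$ and a cusp form for $n>0$ (Theorem~\ref{Modular}).
\item[(3)] For $r\ge2$, the function $f$ is a modular form if and only if the $c_n$ grow polynomially, if and only if they are of size $\exp o(n^{1/r})$. It is meromorphic at all cusps if and only if they are of size $\exp O(n^{1/r})$ (Theorem~\ref{Growth}).
\end{enumerate}
In (2) and (3) only the expansion of $f$ at one cusp is used. The construction depends on an auxiliary element of the coefficient ring. Such an element exists except possibly for non-congruence groups of rank~$2$, where a small modification is needed (Remark~\ref{NonCong}).

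The $u_n$ are monomials in exponential functions, whose exponents are read off from the digits of an integer. The idea of building bases from digits is due to Carlitz; see Conrad \cite{Co00}. Monomials in Carlitz exponentials also occur, for a different purpose, in Pellarin's tame series \cite{Pel}. For a growth criterion in the setting of Siegel modular forms, see B\"ocherer and Das \cite{BD14}.

\subsubsection*{Outline of this paper}

Section~\ref{Sec:Weak} fixes notation and recalls what we need from \cite{BBP1,BBP2}. Section~\ref{Sec:Exp} computes absolute values of exponential functions, also near a cusp of $\Omega^{r-1}$.

In Section~\ref{Sec:Conv} we use large unipotent elements of the group to show that a non-constant weak modular form cannot be continued across the boundary, even for a single value of~$\omega'$. This gives the domain of convergence. Section~\ref{Sec:Poles} deduces the results on poles.

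The new expansion is constructed in Section~\ref{Sec:Digit}. Its coefficients come from repeated Lagrange interpolation, and the key estimate, Lemma~\ref{CoeffBound}, holds because the norms of the interpolation polynomials telescope. In Section~\ref{Sec:Mod} we evaluate the expansion near the other cusps, which is possible because it converges everywhere, and obtain (2) and~(3).

\section{Weak modular forms}\label{Sec:Weak}

We follow \cite{BBP1}, taking the normalising constant there to be~$1$. So $F$ is a global function field with constant field~$\BF_q$, the ring $A$ consists of its elements regular outside a place~$\infty$, and $\Cinf$ is the completed algebraic closure of~$\Finf$. A uniformiser $\pi$ at $\infty$ has $|\pi|=q^{-\deg\infty}$. Vectors carry the maximum norm, and $d(z,X)$ is the distance from $z$ to a set~$X$. Radii of circles and discs are always taken in $|\Cinf^\times|=q^\BQ$. The letter $C$ denotes positive constants that may change from line to line, and $X\asymp Y$ means $C^{-1}Y\le X\le CY$.

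We fix $r\ge2$ and put $s:=r-1$. The space $\Omega^r$ consists of the column vectors $\omega\in\Cinf^r$ with $\Finf$-linearly independent entries and last entry~$1$; we often print them as rows. It is smooth and connected, so the identity theorem holds on it. It is admissibly covered by the affinoids
$$\Omega^r_\nu:=\bigl\{\omega\in\Omega^r\bigm| |v\omega|\ge|\pi|^\nu|v|\,|\omega|\text{ for all row vectors }v\in\Finf^r\bigr\}\qquad(\nu\ge1).$$
We write $\omega=(\omega_1,\omega')$ with $\omega'\in\Omega^s$, and $\|\cdot\|_\nu$ for the supremum norm on~$\Omega^s_\nu$.

A function of weight $k$ is always extended to the cone over $\Omega^r$ by $f(\alpha\omega)=\alpha^{-k}f(\omega)$. For type $m$ the action of $\gamma\in\GL_r(F)$ is then $(f|\gamma)(\omega)=\det(\gamma)^mf(\gamma\omega)$. Let $\Gamma<\GL_r(F)$ be arithmetic, that is, commensurable with $\GL_r(A)$. A \emph{weak modular form} for $\Gamma$ is a holomorphic function $f$ with $f|\gamma=f$ for all $\gamma\in\Gamma$. Put $\iota(v):=\left(\begin{smallmatrix}1&v\\0&\Id\end{smallmatrix}\right)$ and
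$$L:=\{v\in F^s\mid\iota(v)\in\Gamma\},\qquad
\Gamma_M:=\{\gamma'\in\GL_s(F)\mid\diag(1,\gamma')\in\Gamma\}.$$
A holomorphic $\iota(L)$-invariant function on $\Omega^r$ will be called \emph{periodic}. With the exponential function $e_\Lambda(z):=z\prod_{0\ne\lambda\in\Lambda}(1-z/\lambda)$ we set $x:=e_{L\omega'}(\omega_1)$ and $u:=x^{-1}$.

\begin{Thm}[{\cite[Prop.\,5.4, Thm.\,5.9]{BBP1}}]
For any periodic function $f$ there are unique holomorphic functions $f_n$ on $\Omega^s$ with $f=\sum_{n\in\BZ}f_nu^n$ on some neighbourhood of infinity. If $f$ is a weak modular form of weight $k$ and type $m$ for~$\Gamma$, then $f_n$ is one of weight $k-n$ and type $m$ for~$\Gamma_M$.
\end{Thm}

Put $\ord(f):=\inf\{n\mid f_n\ne0\}$. A weak modular form $f$ is \emph{meromorphic at all cusps}, a \emph{modular form}, or a \emph{cusp form}, if for all $\delta\in\GL_r(F)$ the number $\ord(f|\delta)$, formed with respect to $\delta^{-1}\Gamma\delta$, is $>-\infty$, $\ge0$, or $\ge1$, respectively. This number depends only on $\Gamma\delta P(F)$, where $P$ is the stabiliser of the line through the first basis vector, and there are finitely many such double cosets \cite[Props.\,6.2,~6.3]{BBP1}.

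The algebraic theory enters through the following known bound. Put $\ell(\omega):=\min\{|v\omega|:0\ne v\in A^r\}$.

\begin{Prop}\label{Bounded}
A non-zero modular form $f$ has weight $k\ge0$ and satisfies $|f(\omega)|\le C\,\ell(\omega)^{-k}$ on~$\Omega^r$.
\end{Prop}

\begin{Proof}
Let $\Gamma_1$ be a principal congruence subgroup of proper level. Then $f$ is a root of $\prod_\gamma(X-f|\gamma)$, where $\gamma$ runs through $(\Gamma\cap\Gamma_1)\backslash\Gamma_1$, and the coefficients of this polynomial are modular forms for~$\Gamma_1$. By the main theorem of \cite[\S10]{BBP2}, the modular forms for $\Gamma_1$ are the sections of the powers of an ample invertible sheaf on the projective Satake compactification of \cite{Pi13}. Fix a non-constant $a\in A$, and let $g_i$ be the coefficient of $X^{i+1}$ in $aX\prod_\xi(1-X/\xi)$, where $\xi$ runs through the non-zero elements of $e_{A^r\omega}(a^{-1}A^r\omega)$. The forms $g_i$ of weight $i>0$ have no common zero on the compactification, because they define a generalised Drinfeld module on it. Hence $k\ge0$, and $f$ satisfies a homogeneous integral equation over the ring generated by the~$g_i$. Each $\xi$ has $|\xi|\ge\ell(\omega)/|a|$ by Lemma~\ref{Abs}~(a) below. So $|g_i|\le C\ell(\omega)^{-i}$, and the bound for $f$ follows.
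\end{Proof}

Let $E_{ij}$ denote the matrix units. There is a subgroup $B\subset A$ of finite index such that $\Id+bE_{ij}\in\Gamma$ for all $b\in B$ and $i\ne j$. Taking products, we see that for $b\in B$ the group $\Gamma$ contains
\begin{equation}\label{Unip}
\gamma_b:=\Id+b\sum_{j=1}^{r-1}E_{j+1,j}\qquad\text{and}\qquad
\gamma'_b:=\Id+b\sum_{j=2}^{r-1}E_{j+1,j}.
\end{equation}

\section{Exponential functions}\label{Sec:Exp}

Let $V\subset\Cinf$ be a non-zero $\Finf$-subspace of finite dimension, $\Lambda\subset V$ a discrete cocompact subgroup, and $e:=e_\Lambda$. Let $V_\tau$ and $\Lambda_\tau$ be the subgroups of elements of absolute value $\le\tau$, and normalise the Haar measure on $V$ by $\vol(V/\Lambda)=1$. For $t\ge0$ put
\begin{equation}\label{DefN}
N(t):=t\!\!\prod_{\substack{\lambda\in\Lambda\\0<|\lambda|<t}}\!\!\frac t{|\lambda|}
=t\exp\int_0^t(\#\Lambda_\tau-1)\frac{d\tau}\tau,
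\qquad G(t):=\int_0^t\vol(V_\tau)\frac{d\tau}\tau .
\end{equation}
The function $N$ is continuous and strictly increasing with $N(t)\ge t$. We also put
$$\mu:=\max_{v\in V}d(v,\Lambda),\qquad\rho:=N(\mu),\qquad\kappa:=\rho\exp(-G(\mu)),\qquad K:=e(V).$$
Thus $\mu$ is the covering radius of~$\Lambda$, the set $K$ is compact, and $\kappa<\rho$.

\begin{Lem}\label{Abs}
\begin{enumerate}
\item[(a)] We have $|e(z)|=N(d(z,\Lambda))$ and $d(e(z),K)=N(d(z,V))$. In particular $\rho$ is the largest absolute value of an element of~$K$.
\item[(b)] For $t>\mu$ the conditions $d(z,V)=t$, $d(z,\Lambda)=t$ and $|e(z)|=N(t)$ are equivalent.
\item[(c)] We have $G(|b|t)=|b|^{\dim V}G(t)$ for $b\in\Finf$, and $G(t)\asymp\vol(V_t)$ with constants depending only on $\Finf$ and $\dim V$.
\item[(d)] For $t\ge\mu$ we have $\#\Lambda_t=\vol(V_t)$ and $N(t)=\kappa\exp G(t)$.
\end{enumerate}
\end{Lem}

\begin{Proof}
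If $z$ is a shortest element of $z+\Lambda$, then $|1-z/\lambda|=\max\{1,|z/\lambda|\}$ for all $\lambda\ne0$. This gives the first formula in (a), and the second follows by minimising over $z+V$. Part (b) follows from (a) and
\begin{equation}\label{Dist}
d(z,V)\le d(z,\Lambda)\le\max\{d(z,V),\mu\}.
\end{equation}
The first claim in (c) comes from $V_{|b|\tau}=bV_\tau$. It shows that $(1-|\pi|^{\dim V})G(t)$ is the integral over $[|\pi|t,t]$, which gives the second claim. Finally, for $\tau\ge\mu$ the map $V_\tau\to V/\Lambda$ is surjective with kernel~$\Lambda_\tau$, which proves~(d).
\end{Proof}

From now on these notations refer to $\Lambda=L\omega'$ and $V=\Finf^s\omega'$, so they depend on $\omega'\in\Omega^s$. We put $d(\omega):=d(\omega_1,V)$ and note that
\begin{equation}\label{EllBound}
\ell(\omega)\ge\min\{d(\omega),\ell(\omega')\}.
\end{equation}
On $\Omega^s_\nu$ we have $|\pi|^\nu|v|\le|v\omega'|\le|\pi|^{-\nu}|v|$, and therefore uniformly
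\begin{equation}\label{Unif}
\ell(\omega')\asymp\mu\asymp\rho\asymp\kappa\asymp1\qquad\text{and}\qquad G(t)\asymp t^s .
\end{equation}
A \emph{strip} is a set $\{\omega\mid\omega'\in\Omega^s_\nu,\ t_0\le d(\omega)\le t_1\}$ with $0<t_0\le t_1$. Every $\Omega^r_\nu$ lies in a strip. Conversely, a point of a given strip has an $\iota(L)$-translate with $|\omega_1|\le\max\{t_1,\mu\}$. This translate lies in a fixed $\Omega^r_{\nu'}$, because $|v_1\omega_1+v'\omega'|$ is at least $t_0|v_1|$, and equals $|v'\omega'|$ when $|v_1|/|v'|$ is small. So a periodic function $f$ is bounded on every strip, and the numbers
$$M(t):=\sup\bigl\{|f(z,\omega')|:d(z,V)=t\bigr\}\qquad\text{and}\qquad M_\nu(t):=\sup_{\omega'\in\Omega^s_\nu}M(t)$$
are finite. For fixed $\omega'$ we can view $f$ as a holomorphic function of $x\in\Cinf\setminus K$. Its $u$-expansion is its Laurent series on $|x|>\rho$, and Cauchy's inequality reads
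\begin{equation}\label{Cauchy}
|f_n(\omega')|\le N(t)^nM(t)\qquad\text{for all $n\in\BZ$ and $t>\mu$.}
\end{equation}
By Lemma~\ref{Abs}~(b), for $t>\mu$ the supremum $M(t)$ may be restricted to points with $|z|=t$.

\medskip
For the rest of this section let $r\ge3$. Let $L_1\subset F$ be the image of $L$ under the first coordinate, and put $\mu_1:=\max_{b\in\Finf}d(b,L_1)$ and $L'':=\{v\in F^{s-1}\mid(0,v)\in L\}$. Let $L_M\subset F^{s-1}$ and $u'$ be the analogues of $L$ and $u$ for the group~$\Gamma_M$. Writing $[L'':L_M]$ for the generalised index of two commensurable groups, we define the positive rational number
\begin{equation}\label{DefSigma}
\sigma:=[L'':L_M]\sum_{b\in L_1,\ |b|<\mu_1}\bigl(\mu_1^{r-2}-|b|^{r-2}\bigr).
\end{equation}

\begin{Lem}\label{Degen}
Fix $\omega''\in\Omega^{s-1}$. There are constants $H_0,C_0>0$ such that for all $\omega'=(\omega_2,\omega'')$ with $H:=d(\omega')\ge H_0$ we have
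$$\mu=\mu_1H,\qquad\rho=C_0|u'|^{-\sigma},\qquad\log\rho\asymp-\log|u'|\asymp H^{s-1}.$$
These $\omega'$ form the preimage of a punctured disc $0<|u'|\le R_0$, and $\ell(\omega')$ is bounded below on them.
\end{Lem}

\begin{Proof}
A double prime marks the quantities attached to $\Lambda'':=L''\omega''$. For $b\in\Finf$ and $v\in V''$ the number $d(b\omega_2+v,\Lambda'')$ lies between $|b|H$ and $\max\{|b|H,\mu''\}$ by \eqref{Dist}. For large $H$ it follows that $\mu=\mu_1H$, and that the coset of $\Lambda''$ in $\Lambda$ above $b\in L_1$ has a shortest element of absolute value $|b|H$. Hence
$$\#\Lambda_\tau=\#\Lambda''_\tau\cdot\#\{b\in L_1:|b|H\le\tau\}.$$
Inserting this in \eqref{DefN} and using Lemma~\ref{Abs}~(c) and~(d), we get for large $H$
$$\log\rho=\log\kappa''+\!\!\sum_{b\in L_1,\,|b|<\mu_1}\!\!\bigl(G''(\mu_1H)-G''(|b|H)\bigr)
=\log\kappa''+\sigma\,\frac{G''(H)}{[L'':L_M]}.$$
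By Lemma~\ref{Abs} for $L_M\omega''$, the last fraction differs from $-\log|u'|$ by a constant for large~$H$, and it is $\asymp H^{s-1}$. The last sentence follows from Lemma~\ref{Abs}~(b) and \eqref{EllBound}.
\end{Proof}

\section{The domain of convergence}\label{Sec:Conv}

\begin{Prop}\label{NatBound}
Let $f$ be a weak modular form, $\omega'\in\Omega^s$ and $v\in F^s$. Suppose that $f(v\omega'+y,\omega')$ is given by a convergent power series in~$y$ for all sufficiently small $y\notin V$. Then $f$ is constant.
\end{Prop}

\begin{Proof}
For $\delta\in\GL_r(F)$ and $y\in\Cinf\setminus V$ put $\Phi_\delta(y):=(f|\delta)(y,\omega')$. Let $\zeta$ be the cyclic permutation matrix that moves the first entry of a vector to the end. We claim:
\begin{quote}
If $\Phi_\delta$ is given by a convergent power series near~$0$, then $\Phi_{\delta\zeta}$ is constant.
\end{quote}
To prove this we may replace $f$ by $f|\delta$ and assume $\delta=\Id$. Write $\omega'=(\omega_2,\dots,\omega_r)$ and fix $y\notin V$. For $0\ne b\in B$ define a vector $\theta$ by $\theta_r:=y$ and $\theta_j:=\omega_{j+1}-\theta_{j+1}/b$ for $j<r$. Then $\theta$ tends to $(\omega',y)$ as $|b|\to\infty$. With $\gamma_b$ from \eqref{Unip} we have $\gamma_b\theta=b\cdot(\theta_1/b,\omega')$, and so
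$$f(\theta)=b^{-k}\,\Phi_\Id(\theta_1/b).$$
Let $\alpha Y^i$ be the lowest term of the power series, taking $\alpha=0$ if the series is zero. The right hand side is $\alpha\omega_2^i\,b^{-k-i}(1+o(1))$. Therefore $f(\omega',y)=\lim_b\alpha\omega_2^i\,b^{-k-i}$, which does not depend on~$y$. This proves the claim.

Let $Z$ be the set of all $\delta$ for which $\Phi_\delta$ is constant. By the claim, $Z$ contains $\iota(v)\zeta$ and is stable under right multiplication by~$\zeta$, which has finite order. It is clearly stable under right multiplication by $\iota(F^s)$ and by $\diag(F^\times,1,\dots,1)$. These elements generate $\GL_r(F)$, so $Z=\GL_r(F)$.

Now let $g:=f|\delta$ for any~$\delta$. By what we have shown, $g_n$ vanishes for $n\ne0$ at all points $(\alpha_2\omega_2,\dots,\alpha_{r-1}\omega_{r-1},1)$ with $\alpha_j\in F^\times$. Its Taylor series at $\omega'$ is therefore zero, so $g_n=0$. Thus $g=g_0$ does not depend on the first coordinate. Letting $\delta$ run through the permutation matrices, we see that $f$ is locally constant, and hence constant.
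\end{Proof}

\begin{Thm}\label{Radius}
Let $f$ be a non-constant weak modular form. Then for every $\omega'\in\Omega^s$ we have
$$0<\limsup_{n\to\infty}\,|f_n(\omega')|\,\rho^{-n}<\infty.$$
The $u$-expansion of $f$ converges at a point $\omega\in\Omega^r$ if and only if $|u|<\rho^{-1}$, or equivalently $d(\omega)>\mu$. Its sum is then $f(\omega)$.
\end{Thm}

\begin{Proof}
Convergence to $f$ for $|x|>\rho$ was noted in Section~\ref{Sec:Exp}. Since $f$ is bounded on strips, letting $t$ decrease to $\mu$ in \eqref{Cauchy} shows that $|f_n(\omega')|\rho^{-n}$ is bounded.

Suppose that this sequence tends to~$0$. Then the series defines a holomorphic function $\Phi(x)$ on $|x|\ge\rho$. By the identity theorem on the connected affinoids $\{\rho\le|x|\le R,\ d(x,K)\ge\epsilon\}$, it agrees with $f$ outside~$K$. As $F^s$ is dense in $\Finf^s$, there is $v\in F^s$ with $|e(v\omega')|=\rho$. For small $y\notin V$ we then have $f(v\omega'+y,\omega')=\Phi(e(v\omega')+e(y))$, contrary to Proposition~\ref{NatBound}. So the upper limit is positive. In particular the terms of the series do not tend to $0$ when $|u|\ge\rho^{-1}$.
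\end{Proof}

\begin{Ex}\rm
Let $\Gamma=\GL_r(\BF_q[T])$. Its standard fundamental domain consists of the points with orthogonal entries and $|\omega_1|\ge\dots\ge|\omega_r|$. There $d(\omega)=|\omega_1|$ and $\mu=|\omega_2|/q$, which explains the convergence found in \cite{Ge25b}. For $r=2$ we get $\rho=1/q$. After rescaling by the Carlitz period, Gekeler's radius $q^{-1/(q-1)}$ for the discriminant \cite{Ge99} is thus the radius for every non-constant weak modular form.
\end{Ex}

\section{Poles of the coefficients}\label{Sec:Poles}

In this section $r\ge3$, and the order of $f_n$ is formed with respect to~$\Gamma_M$. We state the result at the standard cusp. The other cusps are covered by applying it to $f|\diag(1,\delta')$ for $\delta'\in\GL_s(F)$, whose coefficients are the $f_n|\delta'$.

\begin{Thm}\label{Poles}
Let $f$ be a modular form, and let $\sigma$ be as in \eqref{DefSigma}.
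\begin{enumerate}
\item[(a)] We have $\ord(f_0)\ge0$, and $\ord(f_n)\ge-\sigma(n-1)$ for all $n\ge1$. Thus every $f_n$ is meromorphic at all cusps, and $f_0$ and $f_1$ are modular forms.
\item[(b)] If $f$ is not constant, then $\ord(f_n)\le-\sigma n+C$ for some constant $C$ and infinitely many~$n$.
\end{enumerate}
\end{Thm}

\begin{Proof}
Fix $\omega''$ and let $\omega'$ vary as in Lemma~\ref{Degen}. Choose a radius $t\le\mu_1H_0$ that is smaller than the absolute values of all non-zero elements of all the lattices $L\omega'$. Then $N(t)=t\le\rho$. By Proposition~\ref{Bounded} and \eqref{EllBound} we have $|f(\omega)|\le C$ for $d(\omega)\ge t$, with $C$ independent of~$\omega_2$. So by Lemma~\ref{Abs}~(a), as a function of~$x$, the form $f$ is holomorphic and bounded by $C$ on the affinoid $\{x\in\BP^1\mid d(x,K)\ge t\}$. This is the complement of finitely many disjoint open discs of radius $t$ with centres $\xi_i\in K$. The Mittag-Leffler decomposition \cite[\S2.2]{FvdP} gives
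$$f=f_0+\sum_i\sum_{j\ge1}\alpha_{ij}(x-\xi_i)^{-j}\qquad\text{with $|f_0|\le C$ and $|\alpha_{ij}|\le Ct^j$.}$$
The coefficient of $u^n$ in $(x-\xi_i)^{-j}$ is $\binom{n-1}{j-1}\xi_i^{n-j}$ for $n\ge j$, and zero otherwise. Hence for $n\ge1$
\begin{equation}\label{fnBound}
|f_n(\omega')|\le Ct\rho^{n-1}=Ct\,C_0^{n-1}|u'|^{-\sigma(n-1)}.
\end{equation}
Letting $u'\to0$ and varying $\omega''$ proves (a).

For (b) fix one $\omega'$ with $|u'|<R_0$. For $f_n\ne0$ apply the maximum principle to $(u')^{-\ord(f_n)}f_n$ on the disc of radius~$R_0$, using \eqref{fnBound} on its boundary circle. This gives
$$|f_n(\omega')|\,\rho^{-n}\le C\,\bigl(|u'|/R_0\bigr)^{\ord(f_n)+\sigma n}$$
with $C$ independent of~$n$. The left hand side does not tend to~$0$, by Theorem~\ref{Radius}. So $\ord(f_n)+\sigma n$ does not tend to~$\infty$.
\end{Proof}

\begin{Ex}\rm
The bound in (a) can be attained for all $n\ge1$ at once. Let $\Gamma$ be the principal congruence subgroup of non-constant level $a\in A$, so that $L=aA^s$. (For $A=\BF_q[T]$ one finds $\sigma=(|a|/q)^{r-2}$.) Choose $v\in A^s$ whose first entry has distance $\mu_1$ from~$aA$. The Eisenstein series
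$$E(\omega):=\sum_{w\in(1,v)+aA^r}\frac1{w\omega}=\sum_{b\in1+aA}\frac1{e(b\omega_1+v\omega')}$$
is a modular form of weight $1$ for $\Gamma$ by \cite[\S13]{BBP3}. The term with index $b$ equals $b^{-1}\sum_\xi(x-\xi)^{-1}$ for finitely many $\xi\in K$. It therefore contributes at most $\rho^{n-1}/|b|$ to $|E_n(\omega')|$, and $|b|\ge q$ unless $b=1$. For large $H$ we have $|e(v\omega')|=\rho$, so the term $b=1$ contributes exactly $\rho^{n-1}$. Hence $\ord(E_n)=-\sigma(n-1)$.
\end{Ex}

\section{Expansion on the whole period domain}\label{Sec:Digit}

From now on we fix a non-constant element $a\in A$ with $aL\subset L$. If $L$ is an $A$-module, any non-constant $a$ will do. Such an element exists for every congruence subgroup, since then $b A^s\subset L\subset b^{-1}A^s$ for some non-constant $b\in A$. It also exists whenever $r\ge3$. Indeed, $L$ is stable under~$\Gamma_M$, hence under $bE_{ij}$ for $b\in B$ and $i\ne j$, hence under $b^2E_{ii}=bE_{ij}\cdot bE_{ji}$, and hence under~$b^2$.

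Put $Q:=|a|^s=[L:aL]$. We have $e(az)=\phi(e(z))$ for the additive polynomial $\phi(X)=X\psi(X)$ given by
$$\psi(X):=a\!\!\prod_{0\ne\xi\in e(a^{-1}\Lambda)}\!\!(1-X/\xi)=\sum_{i=0}^{Q-1}\psi_iX^i.$$
The coefficient $\psi_i$ is a holomorphic function of weight $i$ on~$\Omega^s$, and $\Delta:=\psi_{Q-1}$ vanishes nowhere. Put $x_j:=e(a^j\omega_1)$, so that $x_0=x$ and $x_{j+1}=x_j\psi(x_j)$. For an integer $l=\sum_jl_jQ^j\ge0$ with digits $0\le l_j<Q$ we set
$$p_l:=\prod_jx_j^{l_j}\qquad\text{and}\qquad S(l):=\sum_jl_j.$$
Then $p_l$ is a polynomial of degree $l$ in $x$ whose roots lie in~$K$. Its leading coefficient is a power of $\Delta$ with exponent between $0$ and~$l$.

\begin{Def}\label{DefUn}
For $n\le0$ put $u_n:=p_{-n}$ and $w(n):=S(-n)$. For $n\ge1$ let $J\ge0$ be minimal with $n\le Q^J$, let $l:=Q^J-n$, and put
$$u_n:=\frac{p_l}{\Delta\,x_J}\qquad\text{and}\qquad w(n):=S(l)+Q-2.$$
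\end{Def}

Each $u_n$ is a periodic function of weight $-w(n)$, whose $u$-expansion starts with a power of $\Delta$ times~$u^n$. Moreover $0\le w(n)\le C\log(2+|n|)$.

\begin{Lem}\label{UnBound}
For all $n\in\BZ$ and $\omega\in\Omega^r$ we have, with $t:=d(\omega)$,
$$|u_n(\omega)|\le\rho^{w(n)}\max\{1,\rho/t\}\exp(-nG(t)).$$
\end{Lem}

\begin{Proof}
We use Lemma~\ref{Abs}. If $|a|^jt>\mu$, then $|x_j|=\kappa\exp(Q^jG(t))$. Since $|x_1|=|\Delta|\,|x_0|^Q$ for large~$t$, this shows that $|\Delta|=\kappa^{1-Q}$. If $|a|^jt\le\mu$, then $t\le|x_j|\le\rho$ and $\kappa\exp(Q^jG(t))\le\rho$. So in both cases
$$\min\{1,t/\rho\}\,\kappa\exp(Q^jG(t))\le|x_j|\le\rho\exp(Q^jG(t)).$$
The lemma follows by multiplying these inequalities and using $\kappa^{Q-2}\le\rho^{Q-2}$.
\end{Proof}

Let $f$ be periodic. By the shape of the leading terms of the~$u_n$, there are unique holomorphic functions $c_1,c_2,\dots$ on $\Omega^s$ such that, as formal power series in~$u$,
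\begin{equation}\label{Formal}
\sum_{n\ge1}c_nu_n=\sum_{n\ge1}f_nu^n.
\end{equation}
Let $\eta$ be the smallest absolute value of a root of~$\psi$. By Lemma~\ref{Abs}~(a) we have $C^{-1}\ell(\omega')\le\eta\le\rho$, with $C$ independent of~$\omega'$.

\begin{Lem}\label{CoeffBound}
Let $n\ge1$, and let $J$ and $l$ be as in Definition~\ref{DefUn}. For every $\omega'\in\Omega^s$ and every radius $t$ with $|a|^Jt>\mu$ we have
$$|c_n(\omega')|\le|\Delta|\,\eta^{-S(l)}\,t^{-1}N(|a|^Jt)^2\max\{M(t),M(|a|t)\}.$$
\end{Lem}

\begin{Proof}
We fix $\omega'$ and omit it from the notation. Define periodic functions $T_if$ for $0\le i<Q$ by
\begin{equation}\label{DefT}
\sum_{i=0}^{Q-1}(T_if)(z)X^i:=\sum_{\lambda\in\Lambda/a\Lambda}f(z_\lambda)\cdot a^{-1}\psi\bigl(X-e(z_\lambda)\bigr),\qquad z_\lambda:=\frac{z+\lambda}a.
\end{equation}
This is Lagrange interpolation at the roots of $\phi(X)-e(z)$. Substituting $z=a\omega_1$ and $X=x_0$ leaves only the term $\lambda=0$, so $f(\omega_1)=\sum_ix_0^i\,(T_if)(a\omega_1)$. For $0\le h<Q^J$ with digits $h_j$ put $T_{J,h}:=T_{h_{J-1}}\cdots T_{h_0}$. By iteration we get
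\begin{equation}\label{Iter}
f(\omega_1)=\sum_{0\le h<Q^J}p_h\cdot(T_{J,h}f)(a^J\omega_1).
\end{equation}
Let $\alpha_{J,h}$ be the coefficient of $u^1$ in $T_{J,h}f$.

We first express $c_n$ in terms of these numbers. For $|x|>\rho$ we expand the last factor in \eqref{Iter} in powers $x_J^{-j}$. The terms with $j\le0$ add up to an entire function of~$x$, and those with $j\ge2$ have order $>Q^J$ in~$u$. So the two sides of
\begin{equation}\label{Partial}
\sum_{1\le n'\le Q^J}c_{n'}u_{n'}=\sum_{0\le h<Q^J}\alpha_{J,h}\,\frac{p_h}{x_J}
\end{equation}
agree modulo $u^{Q^J+1}$. Each side is a polynomial in $x$ divided by~$x_J$, which has degree $Q^J$; hence they are equal. For $J=0$ this gives $c_1=\Delta\alpha_{0,0}$. For $J\ge1$ we subtract the same identity for $J-1$, multiply by $x_J=x_{J-1}\psi(x_{J-1})$, and compare the coefficients of~$p_l$. Writing $l=l'+iQ^{J-1}$ with $0\le l'<Q^{J-1}$, we find
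\begin{equation}\label{cnFormula}
c_n=\Delta\cdot\bigl(\alpha_{J,l}-\psi_i\,\alpha_{J-1,l'}\bigr).
\end{equation}

To estimate this we use the multiplicative Gauss norm $\|\sum_i\beta_iX^i\|:=\max_i|\beta_i|\eta^i$. By the choice of $\eta$ we have $\|\psi\|=|a|$, so $|\psi_i|\le|a|\eta^{-i}$. For any $\xi\in\Cinf$ the identity $(X-\xi)\psi(X-\xi)=\phi(X)-\phi(\xi)$ gives
$$\|a^{-1}\psi(X-\xi)\|=\frac{\max\{|a|\eta,|\phi(\xi)|\}}{|a|\max\{\eta,|\xi|\}}\le\frac{\max\{\eta,|\phi(\xi)|\}}{\max\{\eta,|\xi|\}}.$$
Put $M^*(f,t):=\sup_{d(z,V)=t}|f(z)|/\max\{\eta,|e(z)|\}$. Then \eqref{DefT} yields
$$M^*(T_if,|a|t)\le\eta^{-i}M^*(f,t).$$
Also $M^*(f,t)\le M(t)/t$, because $|e(z)|\ge d(z,V)$. Therefore $M^*(T_{J,l}f,|a|^Jt)\le\eta^{-S(l)}M(t)/t$. On the set $d(z,V)=|a|^Jt$ we have $|e(z)|=N(|a|^Jt)>\eta$, so \eqref{Cauchy} for $T_{J,l}f$ gives
$$|\alpha_{J,l}|\le\eta^{-S(l)}\,t^{-1}N(|a|^Jt)^2M(t).$$
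Inserting this, and the same bound for $(J-1,l',|a|t)$, into \eqref{cnFormula} proves the lemma.
\end{Proof}

We have $n\le Q^J\le Qn$ and $N(|a|^Jt)=\kappa\exp(Q^JG(t))$. So by \eqref{Unif} there is, for each $\nu$, a constant $C\ge1$ such that
\begin{equation}\label{cnNorm}
\log\|c_n\|_\nu\le C(\log2n+nt^s)+\log\max\{M_\nu(t),M_\nu(|a|t)\}\qquad\text{whenever }nt^s\ge C.
\end{equation}

\begin{Thm}\label{Global}
\begin{enumerate}
\item[(a)] Let $(c_n)_{n\in\BZ}$ be holomorphic functions on $\Omega^s$ such that for all $\nu$
\begin{equation}\label{GrowthCond}
\limsup_{n\to\infty}\|c_n\|_\nu^{1/n}\le1\qquad\text{and}\qquad\lim_{n\to\infty}\|c_{-n}\|_\nu^{1/n}=0.
\end{equation}
Then $\sum_{n\in\BZ}c_nu_n$ converges on all of~$\Omega^r$, uniformly on every affinoid, to a periodic function. Every periodic function $f$ arises from exactly one such sequence.
\item[(b)] If $f$ is a weak modular form of weight $k$ and type $m$ for~$\Gamma$, then $c_n$ is a weak modular form of weight $k+w(n)$ and type $m$ for~$\Gamma_M$. For $\delta'\in\GL_s(F)$ the coefficients of $f|\diag(1,\delta')$, formed with $L\delta'$ and the same~$a$, are the $c_n|\delta'$.
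\end{enumerate}
\end{Thm}

\begin{Proof}
On a strip, $G(d(\omega))$ lies between two positive constants. So by Lemma~\ref{UnBound} the series converges uniformly on every strip, and its sum $f$ is periodic. In particular the $u$-expansion of $f$ can be computed term by term. This means that \eqref{Formal} holds and that
\begin{equation}\label{Entire}
\sum_{l\ge0}c_{-l}\,p_l=\sum_{l\ge0}f_{-l}\,x^l.
\end{equation}
A periodic function is determined by its $u$-expansion. So it remains to show that for any periodic $f$ the equations \eqref{Formal} and \eqref{Entire} have a unique solution satisfying \eqref{GrowthCond}.

The unique solution of \eqref{Formal} satisfies $\limsup\frac1n\log\|c_n\|_\nu\le Ct^s$ for every~$t$, by \eqref{cnNorm}. Letting $t\to0$ gives the first condition in \eqref{GrowthCond}.

For \eqref{Entire}, note that $\|f_{-l}\|_\nu R^l\to0$ for every $R$ by \eqref{Cauchy}. Let $\tilde p_l$ be $p_l$ divided by its leading coefficient, and let $R\ge\rho$ on~$\Omega^s_\nu$. As the roots of $\tilde p_l$ lie in~$K$, its coefficient of $x^{l-i}$ has norm $\le R^i$. The inverse of a unitriangular matrix with such bounds satisfies the same bounds. So the change of basis between the $\tilde p_l$ and the $x^l$ is a bijection on the set of coefficient sequences $(\beta_l)$ with $\|\beta_l\|_\nu R^l\to0$ for all $\nu$ and~$R$. The leading coefficient of $p_l$ and its inverse have norm $\le C^l$ on~$\Omega^s_\nu$, so the same is true for the~$p_l$. This proves~(a).

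For (b) we give $c_n$ the weight $k+w(n)$, so that the expansion holds on the cone over~$\Omega^r$. The function $u_n(\omega_1,\delta'\omega')$ is the function $u_n$ attached to~$L\delta'$. Moreover, \eqref{GrowthCond} is preserved by~$\delta'$, because $\delta'$ maps each $\Omega^s_\nu$ into some $\Omega^s_{\nu'}$ and $w(n)=o(|n|)$. So the second assertion follows from the uniqueness in~(a). The first is the special case $\delta'\in\Gamma_M$, where $L\delta'=L$.
\end{Proof}

\section{Modular forms}\label{Sec:Mod}

Let $f$ be a weak modular form of weight $k$ for~$\Gamma$, and let $c_n$ be its coefficients from Theorem~\ref{Global}. We first put the other cusps into a convenient position.

\begin{Lem}\label{Cusps}
Every double coset in $\Gamma\backslash\GL_r(F)/P(F)$ contains an element $\delta$ such that $g:=f|\delta$ satisfies
$$|g(y,z,\omega'')|=\bigl|f\bigl(z+\beta y,\ \delta'\tbinom y{\omega''}\bigr)\bigr|$$
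for some $\beta\in F$ and some $\delta'\in\GL_s(F)$ that preserves the maximum norm. Here $\omega''$ stands for the last $r-2$ coordinates.
\end{Lem}

\begin{Proof}
The coset $\delta P(F)$ is determined by the line through the first column $(\beta,v)$ of~$\delta$. After multiplying on the left by $\Id+bE_{21}\in\Gamma$ if necessary, we have $v\ne0$, and after scaling $|v|=1$. Complete $v$ by standard basis vectors to an isometry $\delta'$ with first column~$v$. The linear map $(y,z,\omega'')\mapsto(z+\beta y,\delta'\binom y{\omega''})$ has first column $(\beta,v)$ and a determinant of absolute value~$1$.
\end{Proof}

A tilde will mark the quantities of Section~\ref{Sec:Exp} for the group $\delta^{-1}\Gamma\delta$. We also need the inequality
\begin{equation}\label{Elem}
\alpha_1n^{1/r}-\alpha_2n\le\alpha_1^{r/s}\alpha_2^{-1/s}\qquad(\alpha_1,\alpha_2>0,\ n\ge0),
\end{equation}
which holds because the left hand side is negative unless $n^{s/r}\le\alpha_1/\alpha_2$.

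\begin{Thm}\label{Modular}
For $r\ge3$ the following are equivalent:
\begin{enumerate}
\item[(a)] $f$ is a modular form.
\item[(b)] $c_n$ is a modular form for every $n\in\BZ$.
\item[(c)] Every $c_n$ is meromorphic at all cusps, and at each cusp of $\Gamma_M$ its pole order is $o(|n|^{1/r})$ as $|n|\to\infty$.
\end{enumerate}
In that case $c_n=0$ for $n<0$, and $c_0=f_0$, and $c_n$ is a cusp form for $n>0$.
\end{Thm}

\begin{Proof}
Assume (a). By \eqref{Entire} we have $c_n=0$ for $n<0$ and $c_0=f_0$, which is a modular form by Theorem~\ref{Poles}. Now fix $n\ge1$.

The covering radius of $a^{-1}\Lambda$ is $\mu/|a|<\mu$. So some element of $a^{-1}\Lambda$ has distance $\mu$ from~$\Lambda$, and some root of $\phi$ has absolute value~$\rho$. The roots of smaller absolute value thus form a proper subgroup of the group of all roots. As $Q=|a|^s\ge4$, at least two roots have absolute value~$\rho$. Hence
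$$|\Delta|\,\rho^2\le|a|\,\eta^{3-Q}.$$
Fix $\omega''$ and let $H=d(\omega')\to\infty$ as in Lemma~\ref{Degen}. Then $\eta$ is bounded below. By Proposition~\ref{Bounded} and \eqref{EllBound}, the numbers $M(t)$ for $t\ge\mu/|a|^J$ are bounded independently of~$\omega_2$. Letting $t$ decrease to $\mu/|a|^J$ in Lemma~\ref{CoeffBound}, we obtain
$$|c_n(\omega')|\le C\,|\Delta|\,\rho^2/\mu\le C/H,$$
with constants depending on $n$ and~$\omega''$. So $c_n$ tends to $0$ with~$u'$, and $\ord(c_n)\ge1$. By Theorem~\ref{Global}~(b) the same holds at every cusp of~$\Gamma_M$. This proves (b) and the last sentence of the theorem. Clearly (b) implies~(c).

\smallskip
Now assume (c), and suppose that (a) fails. Then for some $g$ as in Lemma~\ref{Cusps} and some $i\ge1$ we have $g_{-i}\ne0$. By Theorem~\ref{Global}~(b) we may replace $f$ by $f|\diag(1,\delta')$ and assume $\delta'=\Id$. Fix $\omega''\in\Omega^{s-1}$ at which some coefficient of the $u$-expansion of $g_{-i}$ is non-zero.

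The absolute values of the non-zero elements of $\Finf^{s-1}\omega''$ lie in finitely many classes modulo $|\Finf^\times|$. We let two radii $D$ and $H$ tend to infinity in two further, distinct classes, subject to $H\asymp D^s$. For $|y|=H$ and $|z|=D$ we then have
\begin{equation}\label{Orth}
|v_1y+v_2z+v''\omega''|=\max\{|v_1|H,\,|v_2|D,\,|v''\omega''|\}\qquad\text{for all }(v_1,v_2,v'')\in\Finf^r.
\end{equation}
Let $W$ be the supremum of $\log|g(y,z,\omega'')|$ over these $y$ and~$z$. We bound $W$ from both sides.

By \eqref{Cauchy} for the function $g_{-i}$ on~$\Omega^s$, we can choose $z$ with $\log|g_{-i}(z,\omega'')|\ge-CD^{s-1}$. At the point $(z,\omega'')$ we have $\tilde\mu\asymp D$ by Lemma~\ref{Degen}, and $\tilde G(t)\asymp t^s/D$ by \eqref{Orth} and Lemma~\ref{Abs}~(c). Since $s\ge2$, for large $D$ this gives $H>\tilde\mu$ and
$$\log\tilde N(H)=\log\tilde\rho+\tilde G(H)-\tilde G(\tilde\mu)\ge C^{-1}H^s/D.$$
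So \eqref{Cauchy} for $g$ shows that for large $D$
\begin{equation}\label{Lower}
W\ge i\log\tilde N(H)-CD^{s-1}\ge C^{-1}H^{s-1/s}.
\end{equation}

On the other hand, $|g(y,z,\omega'')|=|f(\omega)|$ for $\omega:=(z+\beta y,\omega')$ and $\omega':=(y,\omega'')$. By \eqref{Orth} we have $d(\omega)=D$ and $d(\omega')=H$, and $G(D)\asymp D^s/H\asymp1$. Put $h_n:=\max\{0,-\ord(c_n)\}$. The circle $|u'|=R_0$ from Lemma~\ref{Degen} is represented by points of a fixed~$\Omega^s_\nu$. So the maximum principle for $(u')^{h_n}c_n$ gives
$$\log|c_n(\omega')|\le\log\|c_n\|_\nu+Ch_nH^{s-1}.$$
By \eqref{GrowthCond} and $G(D)\asymp1$ we have $\log\|c_n\|_\nu-nG(D)\le C-|n|/C$ for all $n\in\BZ$. Since $\log\rho\asymp H^{s-1}$, Lemma~\ref{UnBound} now yields
$$\log|c_n(\omega')u_n(\omega)|\le CH^{s-1}\bigl(1+h_n+w(n)\bigr)-|n|/C.$$
By (c), for every $\epsilon>0$ there is $C_\epsilon$ with $1+h_n+w(n)\le C_\epsilon+\epsilon|n|^{1/r}$ for all~$n$. Using \eqref{Elem} and $(s-1)r/s=s-1/s$, we conclude that
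$$W\le CC_\epsilon H^{s-1}+C\epsilon^{r/s}H^{s-1/s}$$
with $C$ independent of~$\epsilon$. As $s-1<s-1/s$, this contradicts \eqref{Lower} for small $\epsilon$ and large~$H$.
\end{Proof}

By Theorem~\ref{Radius}, the coefficients $f_n$ of all non-constant weak modular forms have the same order of growth. The $c_n$ behave like classical Fourier coefficients instead. Write $\log^+:=\max\{0,\log\}$.

\begin{Thm}\label{Growth}
Let $r\ge2$. As $n\to+\infty$, the following are equivalent:
\begin{enumerate}
\item[(a)] $f$ is a modular form.
\item[(b)] $\log^+\|c_n\|_\nu=O(\log n)$ for every~$\nu$.
\item[(c)] $\log^+\|c_n\|_1=o(n^{1/r})$.
\end{enumerate}
Moreover, $f$ is meromorphic at all cusps if and only if $\log^+\|c_n\|_1=O(n^{1/r})$.
\end{Thm}

\begin{Proof}
If $f$ is a modular form, then $M_\nu(t)\le Ct^{-k}$ for $t\le1$ by Proposition~\ref{Bounded} and \eqref{EllBound}. Taking $t\asymp n^{-1/s}$ in \eqref{cnNorm} gives (b), which implies~(c).

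Next let $f$ be meromorphic at all cusps. Let $\Delta_r$ be the analogue of $\Delta$ for the lattice $A^r\omega$. It is a nowhere vanishing cusp form for $\GL_r(A)$ by \cite[\S16]{BBP3} or \cite{Ge25a}, so $f\Delta_r^j$ is a modular form for some~$j$. Let $\omega'\in\Omega^s_1$ and $t:=d(\omega)\le1$. Then the covering radius of $A^r\omega$ is bounded. For bounded~$\tau$, an element $v_1\omega_1+v'\omega'$ of $(A^r\omega)_\tau$ has $|v_1|\le\tau/t$, and for each $v_1$ the number of choices of $v'$ is bounded. As $\ell(\omega')\asymp1$, it follows that $\#(A^r\omega)_\tau-1\le C\tau/t$. By \eqref{DefN} and Lemma~\ref{Abs}~(a), the logarithms of the absolute values of the $a$-torsion points are therefore at most $C/t$. Hence $\log|\Delta_r(\omega)|\ge-C/t$, and so $\log M_1(t)\le C/t$. Taking $t\asymp n^{-1/r}$ in \eqref{cnNorm} gives $\log^+\|c_n\|_1=O(n^{1/r})$.

\smallskip
Both converses follow from one claim. Let $g=f|\delta$ be as in Lemma~\ref{Cusps}.
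\begin{quote}
If $\epsilon>0$ and $\log\|c_n\|_1\le\epsilon n^{1/r}$ for all large~$n$, and if $g_{-i}\ne0$ for some $i\ge1$, then $i\le C\epsilon^{r/s}$ with $C$ independent of $\epsilon$ and~$i$.
\end{quote}
To prove it, let $\omega'\in\Omega^s_1$ and $t:=d(\omega)\le1$. By Lemma~\ref{UnBound}, \eqref{Unif} and \eqref{GrowthCond}, the terms $c_nu_n$ with $n\le0$ are uniformly $O(1/t)$. Those with $n\ge1$ satisfy
$$\log|c_nu_n|\le O(1)+\log(1/t)+2\epsilon n^{1/r}-nt^s/C.$$
So \eqref{Elem} gives
\begin{equation}\label{Upper2}
\limsup_{t\to0}\,t\log M_1(t)\le C\epsilon^{r/s}.
\end{equation}

Call a vector $\theta$ orthonormal if $|v\theta|=|v|$ for all row vectors $v$ over~$\Finf$. The orthonormal points of $\Omega^s$ form a non-empty open set, so there is one, say $\theta=(\theta_2,\dots,\theta_r)$, with $g_{-i}(\theta)\ne0$. Fix a radius $R$ with $1<R<|\pi|^{-1}$. Let $|y|=R$, and let $b$ be a large element of the group $B$ for $\delta^{-1}\Gamma\delta$. The invariance of $g$ under $\gamma'_b$ from \eqref{Unip} gives
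$$g(by,\theta)=b^{-k}g(y,\theta_2/b,\omega'')\qquad\text{for }\ \omega'':=(\theta_2+\theta_3/b,\ \dots,\ \theta_{r-1}+\theta_r/b).$$
The vector $(\omega'',1)$ is again orthonormal, and $y$ is orthogonal to its entries because $R\notin|\Finf^\times|$. Moreover $\theta_2/b\equiv\pm b^{-s}$ modulo $\Finf^{s-1}\omega''$. So the vector $\omega':=\delta'\binom y{\omega''}$ satisfies
$$|v|\le|v\omega'|\le R|v|\quad\text{for all }v\in\Finf^s,\qquad\text{and}\qquad d(\theta_2/b+\beta y,\ \Finf^s\omega')=|b|^{-s}.$$
The absolute value $R'\in[1,R]$ of the last entry of $\omega'$ depends only on $R$ and~$\delta'$, and dividing $\omega'$ by this entry gives a point of~$\Omega^s_1$. Put $t:=|b|^{-s}/R'$. Then \eqref{Cauchy} for $g$ at~$\theta$, together with Lemma~\ref{Cusps}, shows that
$$|g_{-i}(\theta)|\,\tilde N(R|b|)^i\le\sup_{|y|=R}|g(by,\theta)|\le(R'|b|)^{-k}M_1(t).$$
The function $\tilde N$ is the same for all orthonormal~$\theta$, and $\log\tilde N(R|b|)\asymp|b|^s\asymp1/t$ for large~$b$. Hence $\limsup_{t\to0}t\log M_1(t)\ge i/C$. Together with \eqref{Upper2} this proves the claim.
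\end{Proof}

In particular, the weak modular form $\Delta_r^{-1}$ shows that $o(n^{1/r})$ cannot be replaced by $O(n^{1/r})$ in Theorem~\ref{Growth}~(c).

\begin{Rem}\label{NonCong}\rm
For a non-congruence group of rank $2$ there may be no non-constant $a$ with $aL\subset L$. In that case let $L^*$ be the $A$-module generated by~$L$. Then $e_{L^*}(\omega_1)$ is a separable additive polynomial in $x$ of degree $[L^*:L]$. Lagrange interpolation as in \eqref{DefT} writes $f$ uniquely as $\sum_{0\le i<[L^*:L]}x^if^{(i)}$ with $L^*$-periodic functions~$f^{(i)}$. Theorem~\ref{Global}~(a) applies to each $f^{(i)}$, so $f$ again has an expansion that converges everywhere. For $t\le1$ the number $M(t)$ for $f$ is comparable to the largest of the corresponding numbers for the~$f^{(i)}$. Hence Theorem~\ref{Growth} and its proof remain valid with $\max_i|c_n^{(i)}|$ in place of~$\|c_n\|_\nu$.
\end{Rem}

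\end{document}
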